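\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\hat v}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\fw}{f^{\mathrm w}}
\newcommand{\fd}{f^{\mathrm d}}
\newcommand{\Ed}{E^{\mathrm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}

\begin{document}

\title[Light waves and long time estimates]{Light waves and long time estimates for the Vlasov-Maxwell system: a short proof}
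\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the long time Sobolev estimates of Han-Kwan, Nguyen and Rousset for the relativistic Vlasov-Maxwell system on the torus, near a radial Penrose stable equilibrium and for a large speed of light. An explicit linear change of unknowns separates the light waves from a remainder that is damped as in the Vlasov-Poisson system. Both parts of the field gain a derivative, so that the nonlinear term can be treated as a source. For perturbations of size $\delta$, the estimates hold up to times of order $\delta^{-1/3}$, however these compare with the speed of light. Preparation of the data only serves to make the light waves small.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the relativistic Vlasov-Maxwell system for electrons in a uniform background of ions,
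\begin{equation}\label{VM}
\left\{\begin{aligned}
\pa_t f^\eps+\hv\cdot\na_x f^\eps+(E^\eps+\eps\hv\times B^\eps)\cdot\na_v f^\eps&=0,\\
\eps\pa_tB^\eps+\na_x\times E^\eps=0,\qquad \na_x\cdot E^\eps&=\rho(f^\eps)-1,\\
-\eps\pa_tE^\eps+\na_x\times B^\eps=\eps j(f^\eps),\qquad \na_x\cdot B^\eps&=0,
\end{aligned}\right.
\end{equation}
posed for $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$. The parameter $\eps\in(0,1]$ is the inverse of the speed of light, and
$$
\gamma=\sqrt{1+\eps^2|v|^2},\qquad \hv=\frac v\gamma,\qquad \rho(f)=\int_{\R^3}f\,dv,\qquad j(f)=\int_{\R^3}\hv f\,dv .
$$

Convergence to the Vlasov-Poisson system as $\eps\to0$, on bounded time intervals, goes back to Asano and Ukai \cite{AU}, Degond \cite{Deg} and Schaeffer \cite{Sch}. What happens later depends on the background. Near an unstable homogeneous equilibrium, a perturbation whose size is any power of $\eps$ can reach order one by the time $O(|\log\eps|)$, as shown by Han-Kwan and Nguyen \cite{HKN}. Near a stable one, Han-Kwan, Nguyen and Rousset \cite{HKNR} control the solution for times that are arbitrary powers of $1/\eps$. Our purpose is to give a simpler proof of this last result.

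As in \cite{HKNR}, we fix an equilibrium $\mu(v)$ that is
\begin{itemize}
\item \emph{radial}, with $\int_{\R^3}\mu\,dv=1$;
\item \emph{smooth and rapidly decaying}, together with its derivatives (only finitely many derivatives and polynomial weights are used);
\item \emph{Penrose stable} for the Vlasov-Poisson system: with $\widehat\mu(\eta)=\int_{\R^3}e^{-i\eta\cdot v}\mu\,dv$,
\begin{equation}\label{Pen}
\inf_{\operatorname{Re}z>0,\ \xi\in2\pi\Z^3\setminus\{0\}}\Big|1+\int_0^\infty e^{-zt}\,t\,\widehat\mu(t\xi)\,dt\Big|>0 .
\end{equation}
\end{itemize}
Condition \eqref{Pen} is the standing assumption of \cite{HKNR}, written in the normalization that fits the torus $\R^3/\Z^3$. It holds for positive radial profiles such as the Maxwellian \cite[Section 2.2]{MV}. We list it separately because it can fail for compactly supported ones \cite{Ng1}.

Write $(f^\eps,E^\eps,B^\eps)=(\mu+\delta f,\delta E,\delta B)$. Since $(\hv\times B)\cdot\na_v\mu=0$, the system becomes
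\begin{equation}\label{pert}
\left\{\begin{aligned}
\pa_t f+\hv\cdot\na_x f+E\cdot\na_v\mu&=Q,\\
\eps\pa_tB+\na_x\times E=0,\qquad \na_x\cdot E&=\rho(f),\\
-\eps\pa_tE+\na_x\times B=\eps j(f),\qquad \na_x\cdot B&=0,
\end{aligned}\right.
\end{equation}
where
$$
Q:=-\delta F\cdot\na_vf,\qquad F:=E+\eps\hv\times B .
$$
The initial data $(f_0,E_0,B_0)$ may depend on $\eps$ and $\delta$, and always satisfy the two divergence constraints. They are called \emph{normalized} if moreover $\iint\hv f_0\,dv\,dx=0$. The main theorem of \cite{HKNR} is the following. It involves a notion of well-prepared data, based on $N$ terms of a Darwin expansion, that we recall in Definition~\ref{def-wp}.

\begin{theorem}[{\cite[Theorem 1.6]{HKNR}}]\label{thm-HKNR}
Let $N\ge2$, $p\ge2$, $n\ge6$, $k>2N+11/2$ and $M_0>0$. One can find $\eps_0,\delta_0,\lambda_0>0$ with the following property. Suppose that $\eps\le\eps_0$, $\delta\le\delta_0$, and that the data are normalized, well-prepared of order $p$, and obey
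$$
\|(1+|v|^2)^kf_0\|_{H^n_{x,v}}+\|(E_0,B_0)\|_{H^n_x}\le M_0 .
$$
Then \eqref{VM} has a unique smooth solution on $I_{\eps,\delta}=[0,\lambda_0\min(\eps^{-\min\{N+1/2,p\}},\delta^{-1/(n+3)})]$, and for $t\in I_{\eps,\delta}$,
\begin{align*}
\sup_{[0,t]}\|(1+|v|^2)^k(f^\eps-\mu)\|_{H^n_{x,v}}&\lesssim\delta(1+t^{n+1/2})M_0,\\
\|(E^\eps,B^\eps)\|_{L^2(0,t;H^n_x)}&\lesssim\delta\big(1+\eps^{p/2-1}\sqrt t+\eps\delta(1+t^{n+5/2})+\eps^{2N}(1+t^2)\big)M_0 .
\end{align*}
\end{theorem}

The proof in \cite{HKNR} straightens the nonlinear characteristics by solving a Burgers equation and applies the averaging estimates of \cite{HKR}. It then inverts a coupled system for the velocity moments up to order $2N+1$, and controls the Darwin remainder through a wave equation. We shall need none of these steps, and no result of \cite{HKNR} is used below.

\subsection{Main results}
Let $\jv=(1+|v|^2)^{1/2}$ and
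$$
\|h\|_{H^n_\ell}^2:=\sum_{|\alpha|+|\beta|\le n}\|\jv^\ell\pa_x^\alpha\pa_v^\beta h\|_{L^2_{x,v}}^2 .
$$
To any data we attach, by the explicit formula \eqref{def-amp}, a number $\cA$ that measures the amplitude of the light waves they contain. Our first result requires neither normalization nor preparation.

\begin{theorem}\label{thm-gen}
Let $n\ge3$ be an integer and $\ell>15/2$. There are $\eps_0,c_0\in(0,1]$, depending only on $\mu,n,\ell$, such that the following holds. If $\eps\le\eps_0$,
$$
\|f_0\|_{H^n_\ell}+\|(E_0,B_0)\|_{H^n_x}\le M_0\qquad\text{and}\qquad 0<\delta M_0\le c_0,
$$
then \eqref{pert} has a unique solution $(f,E,B)\in C(I_\delta;H^n_\ell\times H^n_x\times H^n_x)$ on
$$
I_\delta:=\big[0,(c_0/(\delta M_0))^{1/3}\big].
$$
Moreover $\cA\lesssim M_0$ and, for $t\in I_\delta$,
\begin{equation}\label{result}
\sup_{[0,t]}\|f\|_{H^n_\ell}\lesssim(1+t^{n+1/2})M_0,\qquad
\|(E,B)\|_{L^2(0,t;H^n_x)}\lesssim M_0+\cA\sqrt t .
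\end{equation}
\end{theorem}

Here and below, implicit constants are independent of $\eps$, $\delta$, $M_0$, time and frequency. The second result says that well-prepared data carry almost no light.

\begin{theorem}\label{thm-wp}
In the setting of Theorem~\ref{thm-gen}, let $N\ge1$, $p\ge2$ and $\ell>2N+11/2$. If $\eps$ is small enough and the data are normalized and well-prepared of order $p$, then
$$
\cA\lesssim(\eps^{p/2-1}+\eps^{2N+1}+\delta M_0)M_0 .
$$
Consequently, for all $t\in I_\delta$,
\begin{equation}\label{result-wp}
\|(E,B)\|_{L^2(0,t;H^n_x)}\lesssim\big(1+(\eps^{p/2-1}+\eps^{2N+1})\sqrt t\big)M_0 .
\end{equation}
\end{theorem}

Theorem~\ref{thm-HKNR} follows at once. Take $\ell=2k$, $\delta_0=\min(1,c_0/M_0)$ and $\lambda_0=(c_0/M_0)^{1/3}$. Then $I_{\eps,\delta}\subset I_\delta$, the solution is classical because $n\ge6$, and $\eps^{2N+1}\sqrt t\le\eps^{2N}(1+t^2)$.

\begin{remark}
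The interval $I_\delta$ does not involve $\eps$, and its length is a power of $\delta$ that does not deteriorate with $n$. Theorem~\ref{thm-gen} thus also contains \cite[Theorem 1.4]{HKNR}, which treats unprepared data for times up to order $\eps^{-1/2}$ or $\eps^{-1}$. We do not claim that the exponent $1/3$ is optimal.
\end{remark}

The proof rests on one observation. At the spatial frequency $\xi$, the linearized system has transverse waves of frequency $\omega>|\xi|/\eps$, while particles move at speed less than $1/\eps$. The function $(\omega^2-(\xi\cdot\hv)^2)^{-1}$ is therefore smooth in $v$, and of size $\omega^{-2}$ up to a weight. With it one writes down the projection on these waves exactly. Their amplitudes are harmonic oscillators, forced by $Q$ with a factor $\omega^{-1}$. What is left solves the linearized relativistic Vlasov-Poisson system up to a small term, and its field gains a factor $|\xi|^{-1}$. Hence the field is controlled in $H^n$ by $n-1$ derivatives of $Q$, and an ordinary energy estimate for $f$ closes the argument. The Darwin expansion only enters through the hypothesis of Theorem~\ref{thm-wp}. It turns out to be the Picard iteration for the function above.

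Several ingredients come from earlier work. The purely oscillatory transverse modes were studied on $\R^3$ by Han-Kwan, Nguyen and Rousset \cite{HKNR2}, who split the linearized field into oscillatory and regular parts by Laplace inversion. Projecting with adjoint eigenfunctions is classical in plasma theory \cite{Case}. The gain of a derivative is an instance of the nonresonant smoothing of Bouchut, Golse and Pallard \cite{BGP}, which is related to the work of Glassey and Strauss \cite{GS}. Near vacuum, Wang \cite{Wang} corrects the wave profile by a velocity moment of $f$, and Nguyen \cite{Ng2} integrates the oscillating field along particle paths. Our treatment of the density follows Mouhot and Villani \cite{MV}, in the $L^2_t$ form used in \cite{HKNR}, and the count of one power of time per velocity derivative is also that of \cite{HKNR}. The interpretation of well-prepared data as states free of light waves was developed formally by Miloshevich and Burby \cite{MB}. Finally, Smith \cite{Sm} recently obtained estimates uniform in time and in $\eps$ for a linearized model on $\R^3$, with Newtonian transport and the Poisson equilibrium.

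Section~\ref{sec-prel} introduces the change of unknowns. Theorem~\ref{thm-gen} is proved in Sections~\ref{sec-boot} to~\ref{sec-proof}, and Theorem~\ref{thm-wp} in Section~\ref{sec-D}.

\section{Preliminaries}\label{sec-prel}

We expand in Fourier series in $x$, with frequencies $\xi\in2\pi\Z^3$. When $\xi$ is fixed, a function and its Fourier coefficient are denoted by the same letter. We use the norms
$$
|h|_s:=\sum_{|\beta|\le s}\|\jv^\ell\pa_v^\beta h\|_{L^2(\R^3_v)},\qquad
\|h\|_*:=\|\jv^\ell h\|_{L^2_vH^{n-1}_x},
$$
the first one for a single Fourier coefficient. Recall that $|\eps\hv|<1$ and that $|\pa_v^\beta\hv|\lesssim1$ for $\beta\ne0$.

Fix $\xi$. Let $P$ be the orthogonal projection on $\xi^\perp$ (so $P=\mathrm{Id}$ if $\xi=0$), and set
$$
u:=\xi\cdot\hv,\qquad W:=\eps^{-1}i\xi\times B .
$$
Then \eqref{pert} gives
\begin{equation}\label{mode}
\pa_tf+iuf+E\cdot\na_v\mu=Q,\qquad \pa_tPE=W-\int P\hv f\,dv,\qquad \pa_tW=-\frac{|\xi|^2}{\eps^2}PE .
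\end{equation}
For a function $h=h(u)$, define
$$
[h]:=-\int h(u)\,(e\cdot\hv)(e\cdot\na_v\mu)\,dv,
$$
where $e$ is any unit vector orthogonal to $\xi$. The orthogonal maps that fix $\xi$ preserve $u$ and $\mu$. Hence, for all $a\in\C^3$,
\begin{equation}\label{sym}
\int h(u)\,(Pa)\cdot\na_v\mu\,dv=0,\qquad \int h(u)\,P\hv\,(a\cdot\na_v\mu)\,dv=-[h]\,Pa .
\end{equation}
Note also that $[h]=0$ if $h$ is odd, and that $[1]=\int\mu\,\pa_{v_1}\hv_1\,dv=1+O(\eps^2)$.

\subsection{The frequency of light waves}

\begin{lemma}\label{lem-disp}
For $\eps$ small enough and every $\xi$, there is $\omega=\omega(\eps,|\xi|)>0$ such that the function $\chi:=(\omega^2-u^2)^{-1}$ satisfies
\begin{equation}\label{disp}
\omega^2=\frac{|\xi|^2}{\eps^2}+\omega^2[\chi],\qquad \frac12\le\omega^2[\chi]\le\frac32,
\end{equation}
and
\begin{equation}\label{chi}
0<\omega^2\chi\le\gamma^2,\qquad u^2\chi\le\eps^2|v|^2 .
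\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-disp}]
For $s\in[\frac12,\frac32]$, put $\omega^2=|\xi|^2/\eps^2+s$. Then $|u|\le\eps\omega|\hv|$, and \eqref{chi} follows from $1-\eps^2|\hv|^2=\gamma^{-2}$. Therefore $\omega^2[\chi]=[1]+[u^2\chi]=1+O(\eps^2)$, uniformly in $\xi$ and $s$. The continuous map $s\mapsto\omega^2[\chi]$ thus sends $[\frac12,\frac32]$ into itself, and we choose a fixed point.
\end{proof}

By \eqref{disp},
\begin{equation}\label{omega}
\omega\gtrsim\langle\xi\rangle\quad\text{for all }\xi,\qquad\qquad |\xi|\le\eps\omega\le2|\xi|\quad\text{for }\xi\neq0 .
\end{equation}
In particular $u/\omega$ and its $v$-derivatives are bounded. By \eqref{chi}, the $v$-derivatives of $\omega^2\chi=(1-u^2/\omega^2)^{-1}$ then grow at most polynomially in $v$, uniformly in $\xi$ and $\eps$. We also have
$$
\kappa:=\big(1+[u^2\chi^2]\big)^{-1}=1+O(\eps^2).
$$

\subsection{Splitting off the light waves}
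For a function $h(v)$ and two vectors $a,b$ orthogonal to $\xi$, let
$$
m_1(h):=\int iu\chi\,P\hv\,h\,dv,\qquad m_2(h):=\int\omega\chi\,P\hv\,h\,dv,\qquad
L(a,b):=\kappa\chi\,(\omega b-iua)\cdot\na_v\mu ,
$$
and $m=(m_1,m_2)$. The kernel of $m$ is bounded by $2\omega^{-1}\jv^3$. So both operators gain a factor $\omega^{-1}$:
\begin{equation}\label{gain}
|m(h)|\lesssim\omega^{-1}|h|_0,\qquad |L(a,b)|_{n+1}\lesssim\omega^{-1}|(a,b)| .
\end{equation}
The new unknowns are the wave amplitudes $(y,w)$, the wave part $\fw$ of the distribution function, and the damped parts $\fd$ and $\Ed$:
\begin{equation}\label{split}
(y,w):=(PE,W/\omega)-m(f),\qquad \fw:=L(y,w),\qquad \fd:=f-\fw,\qquad \Ed:=E-\kappa y .
\end{equation}

\begin{lemma}\label{lem-split}
Every solution of \eqref{pert} satisfies, for every $\xi$,
\begin{gather}
\pa_t(y,w)=\omega\,(w,-y)-m(Q),\label{osc}\\
\pa_t\fd+iu\fd+\Ed\cdot\na_v\mu=Q+Lm(Q),\label{eq-fd}\\
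i\xi\cdot\Ed=\rho(\fd),\qquad P\Ed=m_1(\fd).\label{eq-Ed}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-split}]
By \eqref{sym}, $m_1(E\cdot\na_v\mu)=0$ and $m_2(E\cdot\na_v\mu)=-\omega[\chi]PE$. Using \eqref{mode}, the identity $1+u^2\chi=\omega^2\chi$ and \eqref{disp}, we find
\begin{align*}
\pa_ty&=W-\int(1+u^2\chi)P\hv f\,dv-m_1(Q)=\omega w-m_1(Q),\\
\pa_tw&=-\Big(\frac{|\xi|^2}{\eps^2\omega}+\omega[\chi]\Big)PE+\omega m_1(f)-m_2(Q)=-\omega y-m_2(Q).
\end{align*}
This is \eqref{osc}. It implies
$$
(\pa_t+iu)\fw=-\kappa\chi(\omega^2-u^2)\,y\cdot\na_v\mu-Lm(Q)=-\kappa y\cdot\na_v\mu-Lm(Q),
$$
and subtracting this from the first equation of \eqref{mode} gives \eqref{eq-fd}. Finally, \eqref{sym} shows that $\rho(\fw)=0$ and $m_1(\fw)=-\kappa[u^2\chi^2]y=(\kappa-1)y$. Since $\xi\cdot y=0$ and $PE=y+m_1(\fw)+m_1(\fd)$, we obtain \eqref{eq-Ed}.
\end{proof}

Summing the Fourier series, we also view the quantities in \eqref{split} as functions of $x$. The amplitude in Theorem~\ref{thm-gen} is
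\begin{equation}\label{def-amp}
\cA:=\|(y,w)_{|t=0}\|_{H^n_x}+\Big|\int_{\T^3}B_0\,dx\Big| .
\end{equation}
As $|W|/\omega\le|B|$, we have $\cA\lesssim M_0$. From \eqref{omega} and \eqref{gain},
\begin{equation}\label{gain-x}
\|\fw\|_{H^{n+1}_\ell}\lesssim\|(y,w)\|_{H^n_x},\qquad \|m(Q)\|_{H^n_x}+\|Lm(Q)\|_{H^n_\ell}\lesssim\|Q\|_* .
\end{equation}

\section{The bootstrap assumption}\label{sec-boot}

For fixed $\eps$ and $\delta$, the system \eqref{pert} is locally well-posed in $H^n_\ell\times H^n_x\times H^n_x$, and the solution continues as long as $\|f\|_{H^n_\ell}$ is bounded. This is the classical local theory (see \cite{As,Deg}). In the present spaces it follows by the usual iteration from the transport estimate of Lemma~\ref{lem-tr} below and the energy inequality $\frac d{dt}\|(E,B)\|_{H^n_x}\le\|j(f)\|_{H^n_x}\lesssim\|f\|_{H^n_\ell}$.

Fix $T\ge1$ such that
\begin{equation}\label{def-T}
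\delta M_0T^3\le c_0\le1 ,
\end{equation}
and define
$$
\|h\|_T^2:=\sum_{|\alpha|+|\beta|\le n}T^{-2|\beta|}\|\jv^\ell\pa_x^\alpha\pa_v^\beta h\|_{L^2_{x,v}}^2,\qquad
\cN(t):=\sqrt T\int_0^t\|Q\|_*\,ds .
$$
Thus $\|h\|_T\le\|h\|_{H^n_\ell}\le T^n\|h\|_T$. The quantity to be bootstrapped is $\cN$.

\begin{proposition}\label{prop-key}
Let $\eps$ be small enough. If the solution exists on $[0,t]\subset[0,T]$ and $\cN(t)\le M_0$, then
\begin{align}
\|(E,B)\|_{L^2(0,t;H^n_x)}&\lesssim M_0+\cA\sqrt T,\label{key-EB}\\
\sup_{[0,t]}\|f\|_T&\lesssim\sqrt T\,M_0,\label{key-f}
\end{align}
with constants independent of $c_0$.
\end{proposition}

The hypotheses of the proposition are in force until the end of Section~\ref{sec-Sob}. The light waves are estimated immediately. The homogeneous part of \eqref{osc} conserves $|y|^2+|w|^2$, so \eqref{gain-x} gives
\begin{equation}\label{bd-wave}
\sup_{[0,t]}\Big(\|(y,w)\|_{H^n_x}+\|\fw\|_{H^{n+1}_\ell}\Big)\lesssim\cA+\frac{M_0}{\sqrt T}\lesssim M_0 .
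\end{equation}

\section{Penrose stability and the damped field}\label{sec-Pen}

We begin with two linear facts, phase mixing and the inversion of the Volterra equation for the density.

\begin{lemma}\label{lem-mix}
Let $\xi\ne0$, and let $\psi$ be either $1$ or a component of the kernel of $\omega m$, that is, of $iu\omega\chi P\hv$ or $\omega^2\chi P\hv$. Then, for $s\ge0$,
$$
\Big|\int e^{-ius}\psi\,h\,dv\Big|\lesssim\langle s\xi\rangle^{-1}|h|_1,\qquad
\Big|\int e^{-ius}\psi\,\na_v\mu\,dv\Big|\lesssim\langle s\xi\rangle^{-2}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-mix}]
Since $|\psi|\le\jv^3$, we may assume $s|\xi|\ge1$. Let $\theta=\xi/|\xi|$ and $V=\gamma\,(\theta+\eps^2(\theta\cdot v)v)$. From $\na_v\hv=\gamma^{-1}(\mathrm{Id}-\eps^2\hv\otimes\hv)$ we get $(V\cdot\na_v)\hv=\theta$. Hence $V\cdot\na_vu=|\xi|$, $(V\cdot\na_v)P\hv=0$, and
$$
\int e^{-ius}\psi\,h\,dv=\frac1{is|\xi|}\int e^{-ius}\,\na_v\cdot(V\psi h)\,dv .
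$$
We have $|V|+|\na_v\cdot V|\lesssim\jv^3$, and $|V\cdot\na_v\psi|\lesssim\jv^5$ by \eqref{chi} and \eqref{omega}. The last integrand is therefore $O(\jv^6(|h|+|\na_vh|))$, and the first bound follows from the Cauchy-Schwarz inequality because $\ell>15/2$. For the second one, integrate by parts twice. The derivatives of $V$ and $\psi$ grow polynomially, uniformly in $\xi$ and $\eps$, and are absorbed by the decay of $\mu$.
\end{proof}

\begin{lemma}\label{lem-Vol}
For $\xi\neq0$, let $K(s):=-i|\xi|^{-2}\int e^{-ius}\,\xi\cdot\na_v\mu\,dv$. If $\eps$ is small enough, the solution of
$$
\rho(s)+\int_0^sK(s-s')\rho(s')\,ds'=\sigma(s),\qquad 0\le s\le t,
$$
satisfies $\|\rho\|_{L^2(0,t)}\lesssim\|\sigma\|_{L^2(0,t)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-Vol}]
By rotation invariance, $K(s)=|\xi|^{-1}\mathsf K_\eps(|\xi|s)$ with $\mathsf K_\eps(s)=-i\int e^{-is\hv_3}\pa_{v_3}\mu\,dv$. Lemma~\ref{lem-mix} gives $|\mathsf K_\eps(s)|\lesssim\langle s\rangle^{-2}$, so $\mathsf K_\eps\to\mathsf K_0$ in $L^1(\R_+)$ by dominated convergence. Thus, as $\eps\to0$, the kernel $K$ converges to $s\widehat\mu(s\xi)$ in $L^1(\R_+)$, uniformly in $\xi$. By \eqref{Pen}, its Laplace transform satisfies $|1+\widetilde K(z)|\gtrsim1$ for $\operatorname{Re}z>0$ when $\eps$ is small.

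Extend $\sigma$ by zero and solve the equation on $\R_+$. The solution grows at most exponentially, and $\widetilde\rho=\widetilde\sigma/(1+\widetilde K)$ for large $\operatorname{Re}z$. The right-hand side belongs to the Hardy space of the half-plane $\operatorname{Re}z>0$, with norm $\lesssim\|\sigma\|_{L^2}$. The Paley-Wiener theorem concludes the proof.
\end{proof}

\begin{lemma}\label{lem-field}
The estimate \eqref{key-EB} holds, and $\|\Ed\|_{L^2(0,t;H^n_x)}\lesssim M_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-field}]
Fix $\xi\ne0$ and write $\|\cdot\|$ for the norm of $L^2(0,t)$. Solving \eqref{eq-fd}, we get
\begin{equation}\label{Duh}
\fd(s)=G(s)-\int_0^se^{-iu(s-s')}\Ed(s')\cdot\na_v\mu\,ds',
\end{equation}
where
$$
G(s):=e^{-ius}\fd(0)+\int_0^se^{-iu(s-s')}\big(Q+Lm(Q)\big)(s')\,ds' .
$$
We apply Lemma~\ref{lem-mix} to the first term of $G$. For the second, we only use $|\psi|\le\jv^3$, \eqref{gain} and $t\le T$. This gives
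$$
\|\rho(G)\|+\omega\|m(G)\|\lesssim S_\xi:=|\fd(0)|_1+\sqrt T\int_0^t|Q|_0\,ds .
$$

By \eqref{eq-Ed}, $\Ed=-i\xi|\xi|^{-2}\rho(\fd)+m_1(\fd)$. Integrate \eqref{Duh} in $v$. The transverse part of $\Ed$ drops out by \eqref{sym}, so $\rho(\fd)$ solves the equation of Lemma~\ref{lem-Vol} with $\sigma=\rho(G)$. Hence $\|\rho(\fd)\|\lesssim S_\xi$. Next, apply $m$ to \eqref{Duh}. The second bound of Lemma~\ref{lem-mix} and Young's inequality give $\|m(\fd)\|\lesssim\omega^{-1}(S_\xi+\|\Ed\|)$. Since $\omega^{-1}\le\eps/|\xi|$, we arrive at
$$
\|\Ed\|+\|m(\fd)\|\lesssim|\xi|^{-1}S_\xi+\eps\|\Ed\| ,
$$
and the last term is absorbed for small $\eps$.

To recover the full field, note that $|B|=\eps|W|/|\xi|\le2|W|/\omega$ and $W/\omega=w+m_2(\fw)+m_2(\fd)$. With \eqref{gain} and $E=\kappa y+\Ed$, this yields
$$
\|(E,B)\|\lesssim\|(y,w)\|+|\xi|^{-1}S_\xi .
$$
At $\xi=0$ we have $m_1=0$ and $\kappa=1$, so that $E=y$ and $\Ed=0$, while $B$ is constant in time. Finally, by Minkowski's inequality and \eqref{bd-wave},
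$$
\Big(\sum_{\xi\ne0}|\xi|^{2n-2}S_\xi^2\Big)^{1/2}\lesssim\|\fd(0)\|_{H^n_\ell}+\cN(t)\lesssim M_0,\qquad
\|(y,w)\|_{L^2(0,t;H^n_x)}\lesssim\cA\sqrt T+M_0 .
$$
Both claims follow by summing over $\xi$.
\end{proof}

\section{Sobolev bounds for the distribution function}\label{sec-Sob}

The next lemma holds for any given fields $(E,B)\in C([0,t];H^n_x)$.

\begin{lemma}\label{lem-tr}
If $\pa_th+\hv\cdot\na_xh+\delta F\cdot\na_vh=S$ on $[0,t]\subset[0,T]$, then
$$
\sup_{[0,t]}\|h\|_T\le\exp\Big(C+C\delta T\|(E,B)\|_{L^1(0,t;H^n_x)}\Big)\Big(\|h(0)\|_T+\int_0^t\|S\|_T\,ds\Big).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-tr}]
We perform the weighted $L^2$ estimate for $T^{-|\beta|}\pa_x^\alpha\pa_v^\beta h$, with $|\alpha|+|\beta|\le n$. As usual, it is justified by mollification, the coefficients being Lipschitz. The vector field $(\hv,\delta F)$ is divergence free, and the weight contributes $O(\delta\|(E,B)\|_{L^\infty}\|h\|_T)$. There remain two commutators.

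The one with $\hv\cdot\na_x$ is a sum of terms $\pa_v^{\beta'}\hv\cdot\na_x\pa_x^\alpha\pa_v^{\beta-\beta'}h$ with $\beta'\ne0$. Each has at most $n$ derivatives on $h$, of which at most $|\beta|-1$ are in $v$. It contributes $O(T^{-1}\|h\|_T)$.

The one with $\delta F\cdot\na_v$ is a sum of terms $\delta\,\pa_x^{\alpha'}\pa_v^{\beta'}F\cdot\na_v\pa_x^{\alpha-\alpha'}\pa_v^{\beta-\beta'}h$ with $(\alpha',\beta')\ne0$. If $\alpha'=0$, we bound the first factor in $L^\infty$. Otherwise we use, at fixed $v$, that multiplication maps $H_x^{n-|\alpha'|}\times H_x^{|\alpha'|-1}$ to $L^2_x$, which is true because $n-1>3/2$. In both cases at most $n$ derivatives fall on $h$, of which at most $|\beta|+1$ are in $v$. The contribution is $O(\delta T\|(E,B)\|_{H^n_x}\|h\|_T)$. Altogether,
$$
\frac d{dt}\|h\|_T\le C\big(T^{-1}+\delta T\|(E,B)\|_{H^n_x}\big)\|h\|_T+\|S\|_T ,
$$
and Gronwall's lemma applies.
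\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Only \eqref{key-f} is left. From \eqref{key-EB} and $\cA\lesssim M_0$,
\begin{equation}\label{L1}
\|(E,B)\|_{L^1(0,t;H^n_x)}\lesssim TM_0 ,
\end{equation}
so the exponential in Lemma~\ref{lem-tr} is bounded, by \eqref{def-T}. Equation \eqref{eq-fd} can be written as
$$
\pa_t\fd+\hv\cdot\na_x\fd+\delta F\cdot\na_v\fd=-\Ed\cdot\na_v\mu+Lm(Q)-\delta F\cdot\na_v\fw .
$$
In $L^1(0,t;H^n_\ell)$, the first term on the right is $O(\sqrt TM_0)$ by Lemma~\ref{lem-field}. The second is $O(M_0)$ by \eqref{gain-x}. The third is $O(\delta TM_0^2)=O(M_0)$ by \eqref{L1} and \eqref{bd-wave}. Hence $\sup_{[0,t]}\|\fd\|_T\lesssim\sqrt TM_0$, and we add the bound \eqref{bd-wave} for $\fw$.
\end{proof}

\section{Proof of Theorem~\ref{thm-gen}}\label{sec-proof}

Since $H^{n-1}(\T^3)$ is an algebra,
\begin{equation}\label{bd-Q}
\|Q\|_*\lesssim\delta\|(E,B)\|_{H^n_x}\|\na_vf\|_*\lesssim\delta T\|(E,B)\|_{H^n_x}\|f\|_T .
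\end{equation}
As long as $t\le T$ and $\cN(t)\le M_0$, the estimates \eqref{L1} and \eqref{key-f} therefore give
$$
\cN(t)\le C\sqrt T\cdot\delta T\cdot TM_0\cdot\sqrt TM_0=C\delta T^3M_0^2\le Cc_0M_0 .
$$
Choose $c_0$ so that $Cc_0\le1/2$. The function $\cN$ is continuous and vanishes at $0$, so $\cN\le M_0$ on the whole part of $[0,T]$ where the solution exists. By \eqref{key-f}, $\|f\|_{H^n_\ell}\lesssim T^{n+1/2}M_0$ there. The solution thus extends to $[0,T]$, and \eqref{key-EB} and \eqref{key-f} hold with $t=T$. Given $t\in I_\delta$, the choice $T=\max(1,t)$ satisfies \eqref{def-T} and yields \eqref{result}. \qed

\section{Darwin potentials and light waves (Proof of Theorem~\ref{thm-wp})}\label{sec-D}

\subsection{Well-prepared data}
As in \cite[Section 2]{HKNR}, the magnetic field is now the curl of a periodic vector potential, which means that $\int B_0\,dx=0$. In the Coulomb gauge,
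$$
B=\na_x\times A,\qquad \na_x\cdot A=0,\qquad \eps\pa_tA=-PE,\qquad A_{|t=0}=(-\Delta)^{-1}\na_x\times B_0 .
$$
The shifted distribution function of \cite{HKN,HKNR} is $g:=f-\eps A\cdot\na_v\mu$. By \eqref{mode},
\begin{equation}\label{eq-g}
\pa_tg=-iuf-(E-PE)\cdot\na_v\mu+Q .
\end{equation}

We recall the Darwin potentials $A_r$ of \cite[Section 8]{HKNR} in Fourier variables. They have zero mean, and for $\xi\neq0$ they are moments of $g$,
$$
A_r=\frac1\eps\int q_r\,P\hv\,g\,dv,
$$
where $q_r$ is an even polynomial in $u$. Each comes with an elliptic operator, whose symbol we denote by $\eps^2\omega_r^2$. The first is given by
\begin{equation}\label{rec1}
\omega_1^2=\frac{|\xi|^2}{\eps^2}+[1],\qquad q_1=\omega_1^{-2}.
\end{equation}
The others are generated as follows. Along the linearized flow, the remainder $\fA_r:=A-A_1-\dots-A_r$ solves $\eps^2(\pa_t^2+\omega_r^2)\fA_r=-\eps^2\pa_t^2A_r$. By \eqref{eq-g}, \eqref{mode} and \eqref{sym}, this source equals
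$$
\eps\int u^2q_r\,P\hv f\,dv=\eps\int u^2q_r\,P\hv\,g\,dv-\eps^2[u^2q_r]\,(A_1+\dots+A_r+\fA_r).
$$
The term in $\fA_r$ is moved into the operator, and $A_{r+1}$ is chosen to cancel the rest:
\begin{equation}\label{rec2}
\omega_{r+1}^2=\omega_r^2+[u^2q_r],\qquad \omega_{r+1}^2\,q_{r+1}=u^2q_r-[u^2q_r]\,(q_1+\dots+q_r).
\end{equation}
Only the formulas \eqref{rec1} and \eqref{rec2} will be used.

\begin{definition}[{\cite[Definition 8.6]{HKNR}}]\label{def-wp}
The data are well-prepared of order $p$ if $\int B_0\,dx=0$ and
$$
\|\fA_{N\,|t=0}\|_{H^{n+1}_x}+\|\eps\pa_t\fA_{N\,|t=0}\|_{H^n_x}\le C_1\eps^{p/2-1}M_0 ,
$$
where the time derivative is computed from \eqref{pert}. The constant $C_1$ is fixed, and implicit constants may depend on it.
\end{definition}

\begin{remark}
In the notation of \cite[Lemma 8.4]{HKNR}, $\eps^2\omega_r^2$ is the symbol of $-\Delta_{\eps,r}$, and the source displayed above is $\eps^{2r+1}\sum_j\mathcal S_{r,j}M_j(f)$. Thus \eqref{rec2} corresponds to the first two lines of the recursion in that lemma. Its third line lists the coefficients $\mathcal S_{r+1,j}$ of the next source. In the arXiv version it is printed with a plus sign before the double sum, whereas the wave equation stated in the lemma and the value of $\mathcal S_{2,1}$ found in its proof both require a minus sign. We read it with the minus sign. Also, the condition on $\eps\pa_t\fA_N$ is written there in terms of $E_0$ and $\rho(f_0)$, and applying $P$ to it gives the form above.
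\end{remark}

\subsection{The Darwin expansion as a Picard iteration}
Set $\chi_0:=0$ and $\chi_r:=q_1+\dots+q_r$. The second relation in \eqref{rec2} says that $\omega_{r+1}^2\chi_{r+1}=\omega_r^2\chi_r+u^2q_r$. Summing in $r$, we find
\begin{equation}\label{Picard}
\omega_{r+1}^2\chi_{r+1}=1+u^2\chi_r,\qquad \omega_{r+1}^2=\frac{|\xi|^2}{\eps^2}+[1+u^2\chi_r],\qquad r\ge0 .
\end{equation}
By Lemma~\ref{lem-disp}, the pair $(\omega^2,\chi)$ is a fixed point of this iteration.

\begin{lemma}\label{lem-Picard}
For $\eps$ small enough, $\xi\ne0$ and $0\le r\le N$, we have $|\chi-\chi_r|\lesssim\omega^{-2}\eps^{2r}\jv^{2r+2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-Picard}]
The case $r=0$ is \eqref{chi}. Assume the bound for some $r<N$, and let $d=u^2(\chi-\chi_r)$. Since $|u|\le\eps\omega|v|$, we have $|d|\lesssim\eps^{2r+2}\jv^{2r+4}$, and so $|[d]|\lesssim\eps^{2r+2}$. Subtracting \eqref{Picard} from the same equations for $(\omega^2,\chi)$ gives
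$$
\omega^2-\omega_{r+1}^2=[d],\qquad \omega_{r+1}^2(\chi-\chi_{r+1})=d-[d]\chi .
$$
The first identity shows that $\omega_{r+1}^2\ge\omega^2/2$. The second then gives the bound for $r+1$.
\end{proof}

\subsection{Conclusion}
Fix $\xi\ne0$. In the definition of $w$, substitute $W=|\xi|^2A/\eps$ and $f=g+\eps A\cdot\na_v\mu$. By \eqref{sym} and \eqref{disp},
$$
w=\eps\omega A-\omega\int\chi\,P\hv\,g\,dv=\eps\omega\,(\fA_N-Z),\qquad Z:=\frac1\eps\int(\chi-\chi_N)\,P\hv\,g\,dv .
$$
The second component of \eqref{osc} then gives
$$
y=-\eps\pa_t(\fA_N-Z)-\omega^{-1}m_2(Q).
$$
We estimate $Z$ by Lemma~\ref{lem-Picard}. For $\pa_tZ$ we also use \eqref{eq-g}, in which $E-PE$ does not contribute, by \eqref{sym}. The largest weight that appears is $\jv^{2N+4}$, which is admissible since $\ell>2N+11/2$. As $|g|_0\lesssim|f|_0+|B|$, we obtain
$$
\eps\omega|Z|+\eps|\pa_tZ|\lesssim\eps^{2N}\Big(\frac{|g|_0}{\omega}+\frac{|\xi||f|_0+|Q|_0}{\omega^2}\Big)\lesssim\eps^{2N+1}(|f|_0+|B|)+\omega^{-1}|Q|_0 .
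$$
Recalling that $\eps\omega\le2|\xi|$, we conclude that
$$
|(y,w)|\lesssim|\xi||\fA_N|+|\eps\pa_t\fA_N|+\eps^{2N+1}(|f|_0+|B|)+|\xi|^{-1}|Q|_0 .
$$
For $\xi=0$ and $t=0$, we have $y=E=-\eps\pa_t\fA_N$, and $w=-\omega^{-1}\iint\hv f_0\,dv\,dx=0$ because the data are normalized.

Now take $t=0$ and sum over $\xi$. By \eqref{bd-Q} with $T=1$, $\|Q_{|t=0}\|_*\lesssim\delta M_0^2$. Definition~\ref{def-wp} therefore gives
$$
\cA\lesssim(\eps^{p/2-1}+\eps^{2N+1}+\delta M_0)M_0 .
$$
Since $\delta M_0\sqrt t\le1$ on $I_\delta$, the estimate \eqref{result-wp} follows from \eqref{result}. This proves Theorem~\ref{thm-wp}, and with it Theorem~\ref{thm-HKNR}. \qed

\end{document}
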